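# A short proof of the Occhipinti–Ulmer theorem on superelliptic Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Occhipinti and Ulmer proved that the new part of the Jacobian of $y^d=f(x)$ has no nonzero abelian subvariety of dimension at most $g$ once $d$ is large in terms of $g$ and $\deg f$. We give a short proof, with an explicit bound. It replaces their use of endomorphism algebras, Gauss sums and equidistribution by the linear dependence of $g+1$ vectors in a space of dimension $g$.

## 1. Introduction

Let $f\in\mathbb C[x]$ have degree $n>0$, and let $e$ be the largest integer such that $f$ is an $e$-th power. For $d\geq1$ prime to $e$, let $C_d$ be the smooth projective model of the irreducible curve $y^d=f(x)$, and let $J_d$ be its Jacobian. For each $c\mid d$ there is a covering
$$\pi_c:C_d\to C_c,\qquad (x,y)\mapsto(x,y^{d/c}).$$
The *new part* $J_d^{\rm new}$ is the quotient of $J_d$ by the sum of the subvarieties $\pi_c^*J_c$, over all proper divisors $c$ of $d$.

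**Theorem.** *Let $n$ and $g$ be positive integers, and put*
$$m=g+1,\qquad d_0=(mn)^{2m}\exp(16^m).$$
*For every $f$ of degree $n$ and every $d>d_0$ prime to $e$, the abelian variety $J_d^{\rm new}$ has no nonzero abelian subvariety of dimension at most $g$.*

### Previous work

With an unspecified constant $d_0(n,g)$, this is the main theorem of Occhipinti and Ulmer [OU, Theorem 1.2]. For Fermat curves, the simple factors of the Jacobian were studied by Koblitz and Rohrlich [KR] and by Aoki [A]. Ulmer [U, Theorem 3.2] proved the corresponding finiteness theorem using Jacobi sums.

The only proof for general $f$ that I know of is the one in [OU]. It has four steps.

1. A dimension formula of Chevalley–Weil type shows that the eigenvalues of a covering automorphism on holomorphic forms avoid an arc of the unit circle.
2. Given a small simple factor $A$, one passes to its isotypic component. The representation theory of a matrix algebra over $\operatorname{End}(A)\otimes\mathbb Q$ gives a factor of the characteristic polynomial over a number field of degree at most $2g$.
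3. The roots of an irreducible such factor correspond to a coset of a subgroup of index at most $2g$ in $(\mathbb Z/d\mathbb Z)^\times$.
4. Gauss sum estimates and Weyl's criterion show that these cosets equidistribute, and so meet the arc.

### What is new

We keep the observation of [OU] in step 1, and prove it directly by computing the order of a form at infinity (Lemma 1). Steps 2–4 are removed.

In their place, we restrict one eigenvector to $A$ and consider its Galois conjugates $v_j$. These are holomorphic for $0<j\le d/n$. If $a^{g+1}$ is slightly less than $d$, a linear relation among $v_1,v_a,\dots,v_{a^g}$ forces $v_{a^{g+1}}$ to be holomorphic. Its complex conjugate $v_{d-a^{g+1}}$ is also holomorphic, which is impossible.

The subvariety $A$ need not be simple, and its endomorphisms play no role. No number field of small degree or subgroup of small index is constructed. The only estimate needed is that a long enough interval contains an integer prime to $d$ (Lemma 2).

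### Conventions

Let $X$ be a compact Riemann surface or a complex abelian variety. We use the Hodge decomposition
$$H^1(X,\mathbb C)=H^{1,0}(X)\oplus\overline{H^{1,0}(X)},$$
where $H^{1,0}(X)$ is the space of holomorphic $1$-forms. We call the classes in $H^{1,0}(X)$ *holomorphic*. For an abelian variety, $\dim H^{1,0}(X)=\dim X$.

Put $\zeta=\exp(2\pi i/d)$, and let $\sigma$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C_d$. It acts on $J_d$ and $J_d^{\rm new}$ by push-forward of divisors.

## 2. Two lemmas

**Lemma 1** (cf. [OU, Proposition 2.1]). *Let $j$ be an integer with $0<j\le d/n$. Every class $u\in H^1(C_d,\mathbb C)$ with $\sigma^*u=\zeta^ju$ is holomorphic.*

*Proof.* Write $u=\alpha+\bar\beta$ with $\alpha,\beta$ holomorphic forms, and suppose $\beta\ne0$. Then $\sigma^*\beta=\zeta^{-j}\beta$. So $y^j\beta$ is $\sigma$-invariant, and hence equals $h(x)\,dx$ for some nonzero $h\in\mathbb C(x)$.

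At a point over $x=\lambda\in\mathbb C$ with ramification index $r$, the form $y^j\beta$ is regular and has order $r(\operatorname{ord}_\lambda h+1)-1$. Thus $\operatorname{ord}_\lambda h\geq 0$ for all $\lambda$, and $h$ is a polynomial. At a point over $x=\infty$ with ramification index $r$, the form $\beta=y^{-j}h(x)\,dx$ therefore has order
$$r\Bigl(\frac{jn}{d}-\deg h-1\Bigr)-1<0,$$
a contradiction. ∎

**Lemma 2.** *If $d>d_0$, there is an integer $a\ge n$, prime to $d$, such that*
$$0<d-a^{g+1}\le d/n.$$

*Proof.* We use inclusion–exclusion, as in the sieve of Eratosthenes and Legendre. Let $w$ be the number of primes dividing $d$. In a half-open interval of length $\ell$, the number of multiples of $k$ differs from $\ell/k$ by at most $1$. So the interval contains at least
$$\ell\prod_{p\mid d}\Bigl(1-\frac1p\Bigr)-2^w\ \ge\ \ell\,2^{-w}-2^w$$
integers prime to $d$. This is positive if $\ell>4^w$.

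Take $t=d^{1/m}$ and $\ell=t/(mn)$. Since $w!\le d$ and $z^w/w!\le\exp(z)$ for $z>0$, we have
$$(4^w)^{2m}=(16^m)^w\le d\exp(16^m)<\frac{d^2}{(mn)^{2m}}=\ell^{2m}.$$
Hence $\ell>4^w$, and $[t-\ell,t)$ contains an integer $a$ prime to $d$. Then $a\ge(mn-1)\ell\ge n$, and Bernoulli's inequality gives
$$d>a^m\ge d\Bigl(1-\frac1{mn}\Bigr)^m\ge d-\frac dn.\qquad ∎$$

## 3. Proof of the theorem

Write $B=J_d^{\rm new}$. Pull-back along $C_d\to J_d\to B$ embeds $H^1(B,\mathbb C)$ in $H^1(C_d,\mathbb C)$, compatibly with $\sigma^*$ and the Hodge decomposition. So Lemma 1 also holds for classes on $B$.

All eigenvalues of $\sigma^*$ on $H^1(B,\mathbb C)$ are primitive $d$-th roots of unity. Indeed, for a proper divisor $c$ of $d$, the endomorphism
$$1+\sigma^c+\sigma^{2c}+\dots+\sigma^{d-c}=\pi_c^*\pi_{c*}$$
induces zero on $B$. It would multiply any eigenvector whose eigenvalue is a $c$-th root of unity by $d/c$.

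Let $K=\mathbb Q(\zeta)$. For $j$ prime to $d$, let $\tau_j$ be the automorphism of $K$ with $\tau_j\zeta=\zeta^j$. It acts on $H^1(X,K)=H^1(X,\mathbb Q)\otimes K$ through the coefficients, and so commutes with all pull-backs. Note that $\tau_{-1}$ is complex conjugation.

Now suppose that $A\subset B$ is an abelian subvariety with $0<\dim A\le g$.

**Step 1: restrict an eigenvector.** The restriction map $H^1(B,K)\to H^1(A,K)$ is surjective, since the period lattice of $A$ injects into that of $B$. Its source is spanned by eigenvectors of $\sigma^*$, since $\sigma^d=1$. So some eigenvector $u\in H^1(B,K)$ has $u|_A\ne0$. Its eigenvalue is a primitive $d$-th root of unity. After replacing $u$ by a Galois conjugate, we may assume $\sigma^*u=\zeta u$.

For $j$ prime to $d$, put
$$v_j=\tau_j(u|_A)=(\tau_ju)|_A\in H^1(A,K).$$
All these classes are nonzero. Since $\sigma^*(\tau_ju)=\zeta^j\tau_ju$, Lemma 1 shows that
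$$v_j\in H^{1,0}(A)\qquad\text{whenever }0<j\le d/n. \tag{$*$}$$

**Step 2: shift a linear relation.** Take $a$ as in Lemma 2. Then $a^g<d/a\le d/n$, so by $(*)$ the $g+1$ vectors
$$v_1,\ v_a,\ \dots,\ v_{a^g}$$
lie in $H^{1,0}(A)$, which has dimension at most $g$. They are therefore linearly dependent over $\mathbb C$. Their coordinates in a basis of $H^1(A,\mathbb Q)$ lie in $K$, so they are also linearly dependent over $K$. Thus, for some $s$ with $1\le s\le g$,
$$v_{a^s}=\sum_{i=0}^{s-1}c_i\,v_{a^i},\qquad c_i\in K.$$
Applying $\tau_a^{\,g+1-s}$ expresses $v_{a^{g+1}}$ as a $K$-linear combination of $v_{a^{g+1-s}},\dots,v_{a^g}$. Hence $v_{a^{g+1}}$ is holomorphic.

Its complex conjugate is $v_{d-a^{g+1}}$. This is holomorphic by $(*)$, because $0<d-a^{g+1}\le d/n$. So
$$0\neq v_{a^{g+1}}\in H^{1,0}(A)\cap\overline{H^{1,0}(A)}=0,$$
a contradiction. ∎

## 4. Consequence and remarks

The finiteness theorem for the full Jacobians follows just as in [OU].

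**Corollary** ([OU, Theorem 1.1 and abstract]). *Fix $f$ and $g$. As $d$ ranges over the positive integers prime to $e$, the nonzero abelian subvarieties of dimension at most $g$ of the $J_d$ fall into finitely many isogeny classes, and their multiplicities in $J_d$ are bounded.*

*Proof.* The factorization of $\sigma^d-1$ into cyclotomic polynomials gives the standard isogeny $J_d\sim\prod_{c\mid d}J_c^{\rm new}$. By the theorem, the terms with $c>d_0$ have no simple factor of dimension at most $g$. Suppose that $\dim A\le g$ and that $A^k$ is isogenous to a subvariety of $J_d$. By Poincaré reducibility, $A^k$ is then an isogeny factor of the fixed abelian variety
$$\prod_{c\le d_0,\ \gcd(c,e)=1}J_c^{\rm new}.$$
This variety has only finitely many isogeny factors up to isogeny, which proves both assertions. ∎

**The constant.** An effective $d_0$ was asked for in [OU, §6.2]. Ours was chosen to keep the proof short, and no claim is made that it improves on what a quantitative version of their method would give. For an individual $d$, Section 3 applies as soon as an integer $a$ as in Lemma 2 exists. For example, if $d$ is prime then coprimality is automatic, so $\ell\ge1$ is enough. The conclusion of the theorem thus holds for all primes $d\ge\bigl(n(g+1)\bigr)^{g+1}$.

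**The linear algebra.** The shift in Step 2 is the semilinear form of a familiar fact about cyclic subspaces: once a term of $v,Tv,T^2v,\dots$ lies in the span of the earlier terms, so do all later ones. The new point is to apply it along a geometric progression that jumps from $(0,d/n]$ to $[d-d/n,\,d)$.
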